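\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Four-manifolds whose geodesic symmetries preserve volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1983, O.~Kowalski showed that a Riemannian three-manifold whose local geodesic symmetries preserve volume is locally a naturally reductive homogeneous space. Manifolds with this property are called D'Atri spaces. Whether they are always locally homogeneous has remained open from dimension four on.

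We settle the problem in dimension four. Every four-dimensional D'Atri space is either locally symmetric, or locally the product of a line with a naturally reductive three-manifold. The result is local, and it uses only the first three odd Ledger conditions.
\end{abstract}

\tableofcontents

\section{Introduction}

A geodesic symmetry that preserves a tensor field forces every other Taylor coefficient of that field, in normal coordinates, to vanish. For the metric tensor, this characterizes locally symmetric spaces. For the K\"ahler form of an almost Hermitian manifold the conclusion is the same, by a theorem of Sekigawa and Vanhecke \cite{SV1}. For a symplectic form and an arbitrary symplectic connection, Bieliavsky and Willaert \cite{BW} showed that even homogeneity can fail.

The case of the Riemannian volume was introduced by D'Atri and Nickerson in 1969 \cite{DN}. A manifold whose local geodesic symmetries preserve volume is now called a \emph{D'Atri space}. Naturally reductive spaces \cite{DA} and harmonic manifolds are examples. The central problem of the subject is whether every D'Atri space is locally homogeneous; see the survey \cite{KPV}.

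In dimension three the answer is positive, by Kowalski \cite{Ko}, whose hypothesis was later weakened by Pedersen and Tod \cite{PT}. In dimension four, the answers known to us all need a further assumption. Local symmetry was proved for K\"ahler metrics \cite{SV2}, for $2$-stein metrics \cite{SV3}, for Hermitian Einstein metrics \cite{CSV}, and then by Tod for all Einstein metrics \cite{Tod}. Arias-Marco and Kowalski \cite{AK} classified the four-dimensional D'Atri spaces that are assumed to be homogeneous.

Our main result removes these assumptions.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a connected smooth Riemannian manifold of dimension four. For a tangent vector $v$, let $\Pi=R(\cdot,v)v$ be the Jacobi operator, and let $\Pi',\Pi''$ be its covariant derivatives along the geodesic with initial velocity $v$. The following are equivalent.
\begin{enumerate}[(i)]
\item $M$ is a D'Atri space.
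\item For every tangent vector $v$,
\begin{align}
\tr\Pi'&=0,\tag{L3}\label{L3}\\
\tr(\Pi\,\Pi')&=0,\tag{L5}\label{L5}\\
16\tr(\Pi^2\Pi')-3\tr(\Pi'\Pi'')&=0.\tag{L7}\label{L7}
\end{align}
\item $M$ is locally symmetric, or locally isometric to a product $\R\times N$, where $N$ is a three-dimensional naturally reductive homogeneous space.
\end{enumerate}
\end{theorem}

The non-symmetric spaces $N$ are the Berger spheres, the Heisenberg group and the universal cover of $\mathrm{SL}_2(\R)$, with their metrics having a four-dimensional isometry group.

\begin{corollary}\label{cor:main}
Let $M$ be a connected four-dimensional D'Atri space.
\begin{enumerate}[(i)]
\item $M$ is locally homogeneous, and in fact locally naturally reductive.
\item If $M$ is locally irreducible, then it is locally symmetric.
\item If $M$ is closed and has nonzero Euler characteristic, then it is locally symmetric. In particular, if $M$ is closed and simply connected, it is a round $S^4$, a Fubini--Study $\C P^2$, or a product of two round $2$-spheres.
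\end{enumerate}
\end{corollary}

We follow the strategy of \cite{BW}. The Jacobi equation turns the invariance of a form into a recursive sequence of conditions on $\Pi$, and these can be analysed when $\Pi$ and its derivatives have a simple algebraic shape. In \cite{BW} that shape comes from a hypothesis on the curvature. Here we obtain it for every metric, by evaluating the conditions on complex null vectors. The Jacobi operator then reduces to a $2\times2$ matrix whose off-diagonal entries are the two halves $W_\pm$ of the Weyl tensor, and these entries are polynomials in separate variables. Where both are nonzero, \eqref{L5} therefore produces a closed $1$-form $c$, and \eqref{L7} makes it conformal Killing.

The recursion for the volume is due to Ledger (see \cite{KPV}), and two-component spinors were applied to the Einstein case by Tod \cite{Tod}. What allows us to treat an arbitrary Ricci tensor is a pair of consequences of \eqref{L3}, Lemmas \ref{lem:key} and \ref{lem:bach}. The table below lists the cases of the proof.

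\begin{center}
\begin{tabular}{l|l|l}
Case & Conclusion & Proposition\\ \hline
$W_+\neq0$, $W_-\neq0$, $c\neq0$ & $\R\times N$ & \ref{prop:product}\\
$W_+\neq0$, $W_-\neq0$, $c=0$ & locally symmetric & \ref{prop:czero}\\
$W_-=0$, not Einstein & locally symmetric & \ref{prop:nonEinstein}\\
$W_-=0$, Einstein (known, \cite{SV3}) & locally symmetric & \ref{prop:Einstein}
\end{tabular}
\end{center}

The separation of variables is special to dimension four, and we make no claim in higher dimensions.

\section{Preliminaries}

\begin{definition}
The \textbf{geodesic symmetry} at $p\in M$ is the map $\exp_p v\mapsto\exp_p(-v)$, defined near $p$. We call $M$ a \textbf{D'Atri space} if all these maps preserve the Riemannian measure.
\end{definition}

\begin{definition}
A symmetric $2$-tensor $P$ is a \textbf{Killing tensor} if $(\nabla_vP)(v,v)=0$ for all $v$.
\end{definition}

Equivalently, $\nabla_kP_{ij}+\nabla_iP_{jk}+\nabla_jP_{ki}=0$. Taking a trace gives
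\begin{equation}\label{eq:killingtrace}
d\tr P+2\dv P=0 .
\end{equation}

We write $\rho$ for the Ricci tensor, $s$ for the scalar curvature, $E$ for the trace-free part of $\rho$ and $W$ for the Weyl tensor. Signs are chosen so that $\Pi\geq0$ and $R_{1212}>0$ on the round sphere, and $\Delta=\nabla^i\nabla_i$. Besides standard curvature identities, we use three published theorems.

\begin{theorem}[Pedersen--Tod \cite{PT}]\label{thm:PT}
A connected Riemannian three-manifold whose Ricci tensor is a Killing tensor is locally isometric to a naturally reductive homogeneous space, possibly symmetric.
\end{theorem}

\begin{theorem}[Derdzi\'nski \cite{De2}]\label{thm:De}
An Einstein four-manifold whose curvature operator has constant eigenvalues is locally symmetric.
\end{theorem}

\begin{theorem}[Pr\"ufer--Tricerri--Vanhecke \cite{PTV}]\label{thm:PTV}
A connected Riemannian manifold is locally homogeneous if all its scalar curvature invariants, that is, all complete contractions of products of the tensors $\nabla^kR$, are constant.
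\end{theorem}

\section{Curvature conditions for a D'Atri space}

\subsection{Jacobi fields}

Let $\gamma$ be the geodesic with initial velocity $v$ in a manifold of dimension $n$. In a parallel orthonormal frame along $\gamma$, let $Y(r)$ be the matrix solution of
\[
Y''+\Pi Y=0,\qquad Y(0)=0,\quad Y'(0)=I .
\]
The volume density in normal coordinates, at the point $rv$, is $\theta(r)=r^{-n}\det Y(r)$. So $M$ is a D'Atri space exactly when $\theta$ is even near $0$ for every $v$.

Put $Q=rY'Y^{-1}$. Then
\[
r\theta'/\theta=\tr Q-n,\qquad rQ'=Q-Q^2-r^2\Pi .
\]
Hence the Taylor coefficients $Q_k$ of $Q$ satisfy $Q_0=I$, $Q_1=0$ and
\begin{equation}\label{eq:ledger}
(k+1)Q_k=-\frac{\Pi^{(k-2)}}{(k-2)!}-\sum_{j=2}^{k-2}Q_jQ_{k-j},\qquad k\geq2 .
\end{equation}
In a D'Atri space, $\tr Q_k=0$ for every odd $k$.

\subsection{The first three conditions}

The next lemma is classical.

\begin{lemma}\label{lem:ledger}
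A D'Atri space satisfies \eqref{L3}, \eqref{L5} and \eqref{L7}.
\end{lemma}

\begin{proof}
Formula \eqref{eq:ledger} gives
\[
Q_2=-\frac\Pi3,\quad Q_3=-\frac{\Pi'}4,\quad Q_4=-\frac{\Pi''}{10}-\frac{\Pi^2}{45},\quad Q_5=-\frac{\Pi'''}{36}-\frac{\Pi\Pi'+\Pi'\Pi}{72}.
\]
Thus $\tr Q_3=0$ is \eqref{L3}. Since it holds for all $v$, we may differentiate it along geodesics, so $\tr\Pi^{(k)}=0$ for $k\geq1$. Then $\tr Q_5=0$ is \eqref{L5}. Differentiating \eqref{L5} twice gives $\tr(\Pi\Pi''')=-3\tr(\Pi'\Pi'')$. Therefore
\[
-4\tr Q_7=\tr(Q_2Q_5)+\tr(Q_3Q_4)=\frac{16\tr(\Pi^2\Pi')-3\tr(\Pi'\Pi'')}{1080}.\qedhere
\]
\end{proof}

Condition \eqref{L3} says that $\rho$ is a Killing tensor. Combining \eqref{eq:killingtrace} with $2\dv\rho=ds$, we see that it implies
\begin{equation}\label{eq:L3cons}
s\text{ is constant},\qquad E\text{ is a Killing tensor},\qquad \dv E=0 .
\end{equation}
The three conditions are polynomial identities in $v$. If they hold for real vectors, they hold for complex vectors too.

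\section{Null directions in dimension four}

From now on $\dim M=4$, and we work on a contractible oriented open set.

\subsection{Recalls on spinors}

We use the calculus of \cite[Chapter 4]{PR}, written in terms of polynomials. We have $TM\otimes\C=S_+\otimes S_-$, where $S_\pm$ are complex bundles of rank two with parallel area forms $\epsilon$, and $g=\epsilon\otimes\epsilon$. The null vectors are the products $\lambda\otimes\mu$. We use frames with $\epsilon_{01}=\epsilon_{0'1'}=1$. The fibre coordinates are $\lambda^A$ and $\mu^{A'}$, and the corresponding partial derivatives are $\partial_A$ and $\partial_{A'}$.

\begin{definition}
A \textbf{field of type $(m,n)$} is a smooth family $F(x;\lambda,\mu)$ of polynomials, homogeneous of degree $m$ in $\lambda$ and of degree $n$ in $\mu$.
\end{definition}

One-forms have type $(1,1)$ and trace-free symmetric $2$-tensors have type $(2,2)$; in both cases the polynomial is the value of the tensor on $\lambda\otimes\mu$. Self-dual and anti-self-dual $2$-forms have types $(2,0)$ and $(0,2)$. The tensors $W_+$ and $W_-$ have types $(4,0)$ and $(0,4)$.

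Complex conjugation of tensors is induced by quaternionic structures on $S_\pm$. If a linear form $p(\lambda)$ divides the polynomial of a real tensor, then so does its conjugate, which is not proportional to $p$.

Let $\nabla_{AA'}$ denote the components of the covariant derivative. Put $\nabla_A=\mu^{A'}\nabla_{AA'}$ and $\nabla_{A'}=\lambda^A\nabla_{AA'}$, and define
\begin{gather*}
D=\lambda^A\mu^{A'}\nabla_{AA'},\qquad
\delta_+=\nabla_0\partial_1-\nabla_1\partial_0,\qquad
\delta_-=\nabla_{0'}\partial_{1'}-\nabla_{1'}\partial_{0'},\\
\{F,G\}_+=\partial_0F\,\partial_1G-\partial_1F\,\partial_0G,\qquad
\{F,G\}_-=\partial_{0'}F\,\partial_{1'}G-\partial_{1'}F\,\partial_{0'}G .
\end{gather*}
Thus $D$ is the derivative in the null direction $\lambda\otimes\mu$. For a $1$-form $c$, the field $Dc$ is the trace-free symmetric part of $\nabla c$, while $\delta_\pm c$ are the two halves of $dc$, up to constants. Every statement below has a mirror image, obtained by exchanging $S_+$ and $S_-$.

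If $F$ has degree $m$ in $\lambda$, Euler's identity gives
\begin{equation}\label{eq:euler}
(m+1)\nabla_0F=\partial_0DF+\lambda^1\delta_+F,\qquad
(m+1)\nabla_1F=\partial_1DF-\lambda^0\delta_+F .
\end{equation}

The curvature acts on fields by
\[
[\nabla_{AA'},\nabla_{BB'}]F=\epsilon_{A'B'}\{h_{AB},F\}+\epsilon_{AB}\{h_{A'B'},F\},
\]
where $\{\,,\}=\{\,,\}_++\{\,,\}_-$ and
\begin{align*}
h_{AB}&=2X_{ABCD}\lambda^C\lambda^D+\Phi_{ABC'D'}\mu^{C'}\mu^{D'},\\
h_{A'B'}&=\Phi_{CDA'B'}\lambda^C\lambda^D+2X'_{A'B'C'D'}\mu^{C'}\mu^{D'} .
\end{align*}
These formulas fix our normalization of the curvature spinors. Let $\Psi_+(\lambda)$, $\Psi_-(\mu)$ and $\Phi(\lambda,\mu)$ be the polynomials obtained by contracting all indices of $X$, $X'$ and $\Phi$ with $\lambda$ and $\mu$. They are nonzero constant multiples of the polynomials of $W_+$, $W_-$ and $E$.

The scalar part of $X'$ vanishes when three indices are contracted with $\mu$. Hence $[\nabla_0,\nabla_1]F=\{\Phi,F\}_++\{\Psi_-,F\}_-$. Together with \eqref{eq:euler} and the mirror statements, this gives, for $F$ of type $(m,n)$,
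\begin{align}
\delta_+DF-D\delta_+F&=(m+1)\big(\{\Phi,F\}_++\{\Psi_-,F\}_-\big),\label{eq:commplus}\\
\delta_-DF-D\delta_-F&=(n+1)\big(\{\Psi_+,F\}_++\{\Phi,F\}_-\big).\label{eq:commminus}
\end{align}

The second Bianchi identity for $S_+$, in the directions $00'$, $01'$ and $10'$, contains the equation
\[
2(\nabla_{00'}X_{0001}-\nabla_{10'}X_{0000})=\nabla_{00'}\Phi_{000'1'}-\nabla_{01'}\Phi_{000'0'} .
\]
As the frames are arbitrary, this equation and its mirror image say that
\begin{equation}\label{eq:bianchi}
C_+:=\delta_+\Psi_+=\delta_-\Phi,\qquad C_-:=\delta_-\Psi_-=\delta_+\Phi .
\end{equation}
The fields $C_\pm$ have types $(3,1)$ and $(1,3)$. They are the two halves of the Cotton tensor. By the Clebsch--Gordan rule, the irreducible components of $\nabla\Psi_\pm$ are $D\Psi_\pm$ and $C_\pm$. Those of $\nabla\Phi$ are $D\Phi$, $C_+$, $C_-$ and $\dv E$. By \eqref{eq:L3cons}, condition \eqref{L3} implies that $D\Phi$ and $\dv E$ vanish.

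We will use the following fact twice.

\begin{lemma}\label{lem:binary}
Let $F$ and $G$ be nonzero polynomials, homogeneous of degrees $m$ and $k$ in $\lambda$. If $\{F,G\}_+=0$, then $F^k/G^m$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
By Euler's identity, $kG\,\partial_0F-mF\,\partial_0G=\lambda^1\{F,G\}_+$ and $kG\,\partial_1F-mF\,\partial_1G=-\lambda^0\{F,G\}_+$.
\end{proof}

\subsection{The curvature conditions on the null cone}

The Cotton tensor is a derivative of the Ricci tensor and also of the Weyl tensor. Under \eqref{L3}, this lets us compute its own derivative in two ways.

\begin{lemma}\label{lem:key}
If \eqref{L3} holds, then
\[
\delta_+D\Psi_+=8\{\Phi,\Psi_+\}_+,\qquad \delta_-D\Psi_-=8\{\Phi,\Psi_-\}_- .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:commminus} to $\Phi$. Since $D\Phi=0$ and $\delta_-\Phi=C_+$, we get $DC_+=3\{\Phi,\Psi_+\}_+$. Next apply \eqref{eq:commplus} to $\Psi_+$, which does not depend on $\mu$. We get $\delta_+D\Psi_+-DC_+=5\{\Phi,\Psi_+\}_+$. The sum of these two equations is the first identity, and the second is its mirror image.
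\end{proof}

\begin{lemma}\label{lem:null}
If \eqref{L3}, \eqref{L5} and \eqref{L7} hold, then
\begin{equation}\label{eq:null}
D(\Psi_+\Psi_-)=0,\qquad D(D\Psi_+\cdot D\Psi_-)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Take $v=\lambda\otimes\mu\neq0$. Each operator $\Pi^{(k)}$ kills $v$ and takes values in $v^\perp$. So the trace of a product of such operators can be computed on the plane $v^\perp/\C v$.

Complete $\lambda$ and $\mu$ to bases $(\lambda,\tilde\lambda)$ and $(\mu,\tilde\mu)$ of area one. The plane has the null basis $e_+=\lambda\otimes\tilde\mu$, $e_-=\tilde\lambda\otimes\mu$. The bivector $v\wedge e_+$ is self-dual and corresponds to $\lambda^2$, while $v\wedge e_-$ is anti-self-dual and corresponds to $\mu^2$. Evaluating $R$ and its derivatives on these two bivectors, we find that $\Pi^{(k)}$ has the matrix
\[
\begin{pmatrix}a\,D^k\Phi& b\,D^k\Psi_-\\ b\,D^k\Psi_+& a\,D^k\Phi\end{pmatrix},
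\]
where $a$ and $b$ are nonzero universal constants. Since $D\Phi=0$, it follows that
\begin{align*}
\tr(\Pi\Pi')&=b^2D(\Psi_+\Psi_-),\\
\tr(\Pi^2\Pi')&=2ab^2\,\Phi\,D(\Psi_+\Psi_-),\\
\tr(\Pi'\Pi'')&=b^2D(D\Psi_+\cdot D\Psi_-).
\end{align*}
Conditions \eqref{L5} and \eqref{L7} now give \eqref{eq:null}.
\end{proof}

\section{Metrics with both halves of the Weyl tensor nonzero}\label{sec:generic}

In this section we assume \eqref{L3}, \eqref{L5} and \eqref{L7}, and we assume that $W_+$ and $W_-$ vanish nowhere.

\subsection{A closed one-form}

\begin{lemma}\label{lem:c}
There is a unique real $1$-form $c$ such that
\[
D\Psi_+=c\,\Psi_+,\qquad D\Psi_-=-c\,\Psi_- .
\]
It is closed. Where $c\neq0$, the tensor $\nabla c$ is a multiple of $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:null}, $\Psi_-D\Psi_+=-\Psi_+D\Psi_-$. At each point, $\Psi_+(\lambda)$ and $\Psi_-(\mu)$ are nonzero polynomials in different variables, so they are coprime. Hence $\Psi_+$ divides $D\Psi_+$. The quotient $c$ has type $(1,1)$ and satisfies both equations. It is smooth because multiplication by $\Psi_+$ is an injective bundle map, and it is real by uniqueness.

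Apply \eqref{eq:commminus} to $\Psi_+$, for which $\delta_-\Psi_+=0$. We obtain $\delta_-(c\Psi_+)=0$. On the other hand, $\nabla_{A'}\Psi_+=\partial_{A'}D\Psi_+=\Psi_+\partial_{A'}c$, so
\[
\delta_-(c\Psi_+)=\Psi_+\delta_-c+\nabla_{0'}\Psi_+\,\partial_{1'}c-\nabla_{1'}\Psi_+\,\partial_{0'}c=\Psi_+\delta_-c .
\]
Thus $\delta_-c=0$. The mirror argument gives $\delta_+c=0$, so $dc=0$.

Finally, the second equation in \eqref{eq:null} reads
\[
0=D(c^2\Psi_+\Psi_-)=2c\,(Dc)\,\Psi_+\Psi_- .
\]
Where $c\neq0$ we therefore have $Dc=0$, and only the trace part of $\nabla c$ remains.
\end{proof}

\subsection{The product case}

\begin{proposition}\label{prop:product}
If $c$ vanishes nowhere, then $g$ is locally a product $\R\times N$ with $N$ naturally reductive.
\end{proposition}

\begin{proof}
A nowhere vanishing $1$-form whose covariant derivative is a multiple of $g$ makes the metric locally a warped product
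\[
g=dt^2+w(t)^2g_N .
\]
Its Ricci tensor is
\[
\rho=-3\frac{w''}{w}\,dt^2+\rho_N-(ww''+2w'^2)\,g_N .
\]
The velocity of a unit-speed geodesic is $\dot t\,\partial_t+\ell w^{-2}u$. Here $\ell$ is a constant, $\dot t^2=1-\ell^2w^{-2}$, and $u$ is the unit tangent of a geodesic of $N$. Hence
\[
\rho(\dot\gamma,\dot\gamma)=\ell^2w^{-4}\rho_N(u,u)+F(t,\ell)
\]
for some function $F$. By \eqref{L3} this quantity is constant along the geodesic, which gives
\[
\ell^3w^{-6}(\nabla_u\rho_N)(u,u)+\dot t\,\big(\partial_tF-4\ell^2w^{-5}w'\rho_N(u,u)\big)=0 .
\]
For given $t$, $u$ and $0<\ell<w$, both signs of $\dot t$ occur. So the two summands vanish separately.

Suppose $w'(t)\neq0$ for some $t$. The second summand then shows that $\rho_N(u,u)$ is the same for all unit vectors $u$. So the three-manifold $N$ has constant curvature, and $g$ is conformally flat. This contradicts $W_\pm\neq0$.

Hence $w$ is constant. The first summand shows that $\rho_N$ is a Killing tensor, and Theorem \ref{thm:PT} applies.
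\end{proof}

\subsection{The symmetric case}

\begin{proposition}\label{prop:czero}
If $c$ vanishes identically, then $g$ is locally symmetric.
\end{proposition}

\begin{proof}
We have $D\Psi_\pm=0$. On an open set where $\Phi=0$, equation \eqref{eq:bianchi} gives $C_\pm=0$, so $\nabla R=0$. By continuity, it remains to treat a small connected open set where $\Phi$ vanishes nowhere. We do so in three steps.

\begin{enumerate}
\item \emph{The curvature factors.} Lemma \ref{lem:key} gives $\{\Phi,\Psi_+\}_+=\{\Phi,\Psi_-\}_-=0$. By Lemma \ref{lem:binary} and its mirror image,
\[
\Phi^2=k\,\Psi_+\Psi_-
\]
for a nowhere vanishing function $k$. Applying $D$ shows that $k$ is constant. By unique factorization, $\Psi_+$ is a square at each point. So locally there are smooth fields $\chi_+$ and $\chi_-$, of types $(2,0)$ and $(0,2)$, such that
\[
\Psi_+=\chi_+^2,\qquad k\Psi_-=\chi_-^2,\qquad\Phi=\chi_+\chi_- .
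\]
They satisfy $D\chi_\pm=0$. Each is a constant multiple of a real $2$-form, because its square is a constant multiple of a real field.

\item \emph{The Bianchi identity.} Put $\xi_+=\delta_+\chi_+$ and $\xi_-=\delta_-\chi_-$. By \eqref{eq:euler}, we have $3\nabla_0\chi_+=\lambda^1\xi_+$ and $3\nabla_1\chi_+=-\lambda^0\xi_+$. Hence
\[
\delta_+\Psi_+=2\chi_+\xi_++2(\nabla_0\chi_+\,\partial_1\chi_+-\nabla_1\chi_+\,\partial_0\chi_+)=\tfrac{10}3\chi_+\xi_+ .
\]
Also $\nabla_{A'}\chi_+=\partial_{A'}D\chi_+=0$, so $\delta_-\Phi=\chi_+\xi_-$. Thus \eqref{eq:bianchi} gives
\begin{equation}\label{eq:xi}
\xi_-=\tfrac{10}3\,\xi_+ .
\end{equation}
A real self-dual $2$-form $\chi$ with $D\chi=0$ satisfies $\nabla_X\chi=(X\wedge\vartheta)^+$, where $\vartheta$ is a nonzero constant multiple of $\delta_+\chi$. Then $X(|\chi|^2)=2\chi(X,\vartheta)$. Since $\sqrt2\,\chi/|\chi|$ is the form of an orthogonal almost complex structure, $d|\chi|$ has length $|\vartheta|/\sqrt2$.

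Put $f_\pm=|\chi_\pm|>0$. We have shown that $|df_\pm|$ is a positive constant multiple of $|\xi_\pm|$. By \eqref{eq:xi}, there is a constant $\kappa>0$ with
\begin{equation}\label{eq:df}
|df_-|=\kappa\,|df_+| .
\end{equation}

\item \emph{The Killing equation.} The equation $\Phi=\chi_+\chi_-$ says that $E=fJ_+J_-$. Here $J_\pm$ are the almost complex structures determined by $\chi_\pm$, and $f$ is a nonzero constant multiple of $f_+f_-$. So the eigenvalues of $E$ are $f,f,-f,-f$. For a unit eigenvector field $X$, we have
\[
0=(\nabla_XE)(X,X)=\pm X(f).
\]
Hence $f_+f_-$ is constant, and $|df_-|=(f_-/f_+)\,|df_+|$. On the open set where $df_+\neq0$, comparison with \eqref{eq:df} gives $f_-=\kappa f_+$. Then $f_+$ is constant on that set, which must therefore be empty.
\end{enumerate}
It follows that $\xi_\pm=0$. So $\chi_\pm$ are parallel, and so are $\Psi_\pm$ and $\Phi$. As $s$ is constant, $\nabla R=0$.
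\end{proof}

\section{Half conformally flat metrics}\label{sec:half}

When one half of the Weyl tensor vanishes, the equations \eqref{eq:null} are empty and we must leave the null cone. In this section we assume \eqref{L3}, \eqref{L5} and \eqref{L7}, together with $W_-=0$.

Write $A$ for $W_+$, viewed as a trace-free symmetric endomorphism of $\Lambda^+$. For a unit vector $v$, the restriction of the Jacobi operator to $v^\perp$ is
\begin{equation}\label{eq:jacobi}
\Pi=W_v+\tfrac12\big(E^\perp+E(v,v)I\big)+\tfrac s{12}I .
\end{equation}
Here $W_v=W(\cdot,v)v$, and $E^\perp$ is the restriction of the form $E$ to $v^\perp$. The isometry $X\mapsto\sqrt2\,(v\wedge X)^+$ from $v^\perp$ to $\Lambda^+$ carries $W_v$ to $\frac12A$. This isometry is parallel along geodesics.

\subsection{The non-Einstein case}

Put $(\mathring WE)_{ij}=W_{ikjl}E^{kl}$, and let $(E^2)_0$ be the trace-free part of $E^2$.

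\begin{lemma}\label{lem:bach}
We have $4\mathring WE=6(E^2)_0+sE$.
\end{lemma}

\begin{proof}
Since $\dv\rho=0$, the Ricci identity gives
\[
\nabla^k\nabla_i\rho_{jk}=Z_{ij},\qquad Z_{ij}:=\rho_{ik}\rho^k{}_j-R_{ikjl}\rho^{kl}.
\]
Decomposing the curvature tensor into its irreducible parts, we find
\[
Z=2(E^2)_0+\tfrac s3E-\mathring WE .
\]
The divergence of the Killing equation for $\rho$ is $\Delta\rho=-2Z$.

The Bach tensor of a half conformally flat metric vanishes (see \cite{Besse,De1}). As $s$ is constant, this means that
\[
\nabla^k(\nabla_k\rho_{ij}-\nabla_i\rho_{kj})+W_{ikjl}\rho^{kl}=0 .
\]
Hence $-3Z+\mathring WE=0$, which is the stated identity.
\end{proof}

\begin{proposition}\label{prop:nonEinstein}
If $E$ vanishes nowhere, then $g$ is locally symmetric.
\end{proposition}

\begin{proof}
Let $v$ be a unit vector and put $e=E(v,v)$. Then $\tr E^\perp=-e$ and $|E^\perp|^2=|E|^2-2E^2(v,v)+e^2$. So \eqref{eq:jacobi} gives
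\[
\tr\Pi^2=(\mathring WE)(v,v)-\tfrac12E^2(v,v)+\tfrac12e^2+\tfrac s6e+\tfrac14|A|^2+\tfrac14|E|^2+\tfrac{s^2}{48}.
\]
By Lemma \ref{lem:bach}, there is a function $\varphi$ on the manifold such that
\[
\tr\Pi^2=E^2(v,v)+\tfrac12e^2+\tfrac{5s}{12}e+\varphi .
\]
Both $e$ and $\tr\Pi^2$ are constant along geodesics, by \eqref{L3} and \eqref{L5}. Hence
\[
(\nabla_vE^2)(v,v)+d\varphi(v)\,g(v,v)=0
\]
for all real $v$, and therefore for all complex $v$. The Killing equation for $E$ gives
\[
(\nabla_vE^2)(v,v)=2(\nabla_vE)(v,Ev)=-(\nabla_{Ev}E)(v,v).
\]
We conclude that
\begin{equation}\label{eq:Ev}
(\nabla_{Ev}E)(v,v)=0\qquad\text{for }v=\lambda\otimes\mu .
\end{equation}

Since $\Psi_-=0$, we have $C_-=0$, and $C_+$ is the only remaining component of $\nabla\Phi$. By Schur's lemma, $\nabla_{AA'}\Phi$ is a nonzero constant multiple of $\epsilon_{A'B'}\mu^{B'}\partial_AC_+$. The covector $E(v,\cdot)$ is a nonzero constant multiple of $\partial_A\partial_{A'}\Phi$. Contracting the two and using $\mu^{A'}\partial_{A'}\Phi=2\Phi$, we see that \eqref{eq:Ev} reads
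\[
\{C_+,\Phi\}_+=0 .
\]

Suppose that $C_+\neq0$ at some point. By Lemma \ref{lem:binary}, $C_+^2/\Phi^3$ does not depend on $\lambda$. Let $p$ be an irreducible factor of $\Phi$ that involves $\lambda$. Its multiplicities in $C_+$ and $\Phi$ are then $3j$ and $2j$ for some $j\geq1$. As $C_+$ has type $(3,1)$, the factor $p$ is linear in $\lambda$ and independent of $\mu$. Thus $\Phi=p(\lambda)^2q(\mu)$. This is impossible, because $E$ is real and so the conjugate of $p$ also divides $\Phi$.

Hence $C_+=0$, and the Ricci tensor is parallel. Since $g$ is not Einstein, it is locally a product of Einstein metrics of dimension at most three. These factors have constant curvature, so $g$ is locally symmetric.
\end{proof}

\subsection{The Einstein case}

For D'Atri spaces, this case is the theorem of Sekigawa and Vanhecke on $2$-stein metrics \cite{SV3}. We include a proof to show that the three conditions suffice.

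\begin{proposition}\label{prop:Einstein}
If $E$ vanishes identically, then $g$ is locally symmetric.
\end{proposition}

\begin{proof}
By \eqref{eq:jacobi}, the operators $\Pi$ and $\Pi'$ correspond to $\frac12A+\frac s{12}I$ and $\frac12\nabla_vA$. So \eqref{L5} says that $|A|^2=\tr A^2$ is constant. By Theorem \ref{thm:De}, it is enough to show that $\tau=\tr A^3$ is constant as well.

Condition \eqref{L7} says that $32\tr\Pi^3-9\tr(\Pi'\Pi')$ is constant along geodesics. Put $T_{ij}=\langle\nabla_iA,\nabla_jA\rangle$. It follows that
\[
P=9T-16\tau g
\]
is a Killing tensor. We compute its trace and its divergence.

The Weitzenb\"ock formula for Einstein metrics \cite{De1} is
\[
\Delta A=\tfrac s2A-6A^2+2|A|^2I .
\]
Since $|A|^2$ is constant, it gives
\begin{equation}\label{eq:trT}
\tr T=6\tau-\tfrac s2|A|^2,\qquad\langle\Delta A,\nabla_jA\rangle=-2\nabla_j\tau .
\end{equation}

Fix a point. Choose complex structures $J_1$, $J_2$, $J_3=J_1J_2$ whose forms $\langle J_a\cdot,\cdot\rangle$ are eigenvectors of $A$ at that point, with eigenvalues $\alpha_a$. Let $\nabla A_{ab}$ be the vector with components $(\nabla_iA)_{ab}$. Put $u_1=J_1\nabla A_{23}$, and define $u_2,u_3$ by cyclic permutation. The Bianchi identity $\sum_bJ_b\nabla A_{ab}=0$ gives $\nabla A_{11}=u_3-u_2$ and its cyclic permutations. Using $\alpha_1+\alpha_2+\alpha_3=0$, we get
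\[
0=\nabla|A|^2=2\sum_{\mathrm{cyc}}(\alpha_2-\alpha_3)u_1,\qquad
\nabla\tau=-3\sum_{\mathrm{cyc}}\alpha_1(\alpha_2-\alpha_3)u_1 .
\]
The self-dual part of $R(X,Y)$ is $-\frac12\sum_a(\alpha_a+\frac s{12})\langle J_aX,Y\rangle J_a$. Therefore
\[
\langle\nabla^iA,[\nabla_i,\nabla_j]A\rangle=-2\sum_{\mathrm{cyc}}\big(\alpha_1+\tfrac s{12}\big)(\alpha_2-\alpha_3)(u_1)_j=\tfrac23\nabla_j\tau .
\]
Together with \eqref{eq:trT}, this yields
\begin{align*}
\nabla^iT_{ij}&=\langle\Delta A,\nabla_jA\rangle+\tfrac12\nabla_j\tr T+\langle\nabla^iA,[\nabla_i,\nabla_j]A\rangle\\
&=\big(-2+3+\tfrac23\big)\nabla_j\tau=\tfrac53\nabla_j\tau .
\end{align*}
So $d\tr P=(54-64)\,d\tau$ and $\dv P=(15-16)\,d\tau$. Equation \eqref{eq:killingtrace} now reads $-12\,d\tau=0$.
\end{proof}

\section{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:ledger} shows that (i) implies (ii). The spaces in (iii) are locally naturally reductive, so they are D'Atri spaces by \cite{DA}. It remains to show that (ii) implies (iii).

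Assume (ii), and let $U$ be any nonempty open subset of $M$. After shrinking $U$, we may assume that it is contractible and oriented, and that each of $W_+$, $W_-$ and $E$ vanishes on $U$ either identically or nowhere.

If one of $W_\pm$ vanishes, choose the orientation so that $W_-=0$. Then Proposition \ref{prop:nonEinstein} or Proposition \ref{prop:Einstein} applies. Otherwise, shrink $U$ again so that the form $c$ of Lemma \ref{lem:c} vanishes either nowhere or identically. Then Proposition \ref{prop:product} or Proposition \ref{prop:czero} applies.

Hence there is a dense open subset of $M$ in which every point has a neighbourhood of one of the types listed in (iii). All these types are locally homogeneous. So the differential of each scalar curvature invariant vanishes on a dense set, and therefore everywhere. By Theorem \ref{thm:PTV}, $M$ is locally homogeneous. It thus has the same local model at all points, which proves (iii).
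\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Statements (i) and (ii) are read off from Theorem \ref{thm:main}. The Euler form of $\R\times N$ vanishes, so the first part of (iii) follows from the Chern--Gauss--Bonnet theorem. A closed simply connected four-manifold has Euler characteristic at least $2$. The spaces listed in (iii) are the compact simply connected symmetric spaces of dimension four.
\end{proof}

\begin{remark}
Condition \eqref{L7} was used at two places only: to show that $c$ is conformal Killing, and in Proposition \ref{prop:Einstein}. We do not know whether \eqref{L3} and \eqref{L5} alone imply the conclusion of Theorem \ref{thm:main}.
\end{remark}

\end{document}
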